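\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dc}{\mathrm d^c}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
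\DeclareMathOperator{\im}{Im}

\title[Balanced fibre spaces and the $\partial\dbar$-lemma]
{Balanced fibre spaces and the $\partial\dbar$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold of dimension $n$ satisfying the $\partial\dbar$-lemma. Popovici conjectured that $X$ is balanced. We prove this whenever $X$ dominates a compact K\"ahler manifold of dimension at least $n-2$. In particular, the conjecture holds for every threefold with a nonconstant meromorphic function or with $b_1>0$. The main ingredient concerns fibrations with balanced general fibres over a K\"ahler base: any current obstructing a balanced metric yields an Aeppli relation between a class from the base and a vertical divisor. The singular fibres are arbitrary. Over a projective base this gives a necessary and sufficient condition in terms of closed currents. Fibrations by non-K\"ahler surfaces are either excluded or factored through a larger K\"ahler base. We deduce that the non-K\"ahler Calabi--Yau manifolds of Hashimoto--Sano and Sano are balanced.
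\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold $X$ of dimension $n\geq2$ is \emph{balanced} if it carries a Hermitian form $\omega$ with
\[
\dd\omega^{n-1}=0.
\]
It satisfies the \emph{$\partial\dbar$-lemma} if every $\dd$-closed form of pure type that is $\dd$-, $\partial$- or $\dbar$-exact is $\partial\dbar$-exact. In that case the natural map from Bott--Chern to Aeppli cohomology,
\[
\iota_X:H^{1,1}_{BC}(X,\R)\longrightarrow H^{1,1}_A(X,\R),
\]
is an isomorphism. K\"ahler manifolds have both properties.

Popovici conjectured that the second property always implies the first~\cite{Popovici1,Popovici2}. We prove the conjecture for manifolds which are within two dimensions of a K\"ahler manifold, in the following sense.

\begin{theorem}\label{thm:main}
Let $X$ be a compact complex manifold of dimension $n\geq3$ admitting a dominant meromorphic map to a compact K\"ahler manifold of dimension at least $n-2$. If $\iota_X$ is injective, in particular if $X$ satisfies the $\partial\dbar$-lemma, then $X$ is balanced.
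\end{theorem}

The theorem covers every manifold of algebraic dimension $a(X)\geq n-2$. For threefolds it leaves only the case $a(X)=b_1(X)=0$. We do not settle that case, nor the conjecture in general.

For surfaces the conjecture holds because a surface with even $b_1$ is K\"ahler; see~\cite{Buchdahl,Lamari}. It holds in Fujiki's class $\mathcal C$ by a theorem of Alessandrini--Bassanelli~\cite{AB}. For the Clemens threefolds close to a conifold degeneration, the two properties were established separately by Fu--Li--Yau~\cite{FLY} and, for the general member, by Friedman~\cite{Friedman}. Balanced metrics on fibre spaces were constructed by Michelsohn for certain maps onto curves~\cite[Section~5]{Michelsohn} and by Alessandrini for submersions~\cite{Alessandrini}. An algebraic reduction is in general neither of these: its base has any dimension, and its special fibres may be reducible, nonreduced or too large. The next theorem allows all such fibres. We call a real $(1,1)$-current \emph{Aeppli-trivial} if it is the $(1,1)$-part of an exact real current, and we count points and curves as balanced.

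\begin{theorem}\label{thm:fibration}
Let $f:M\to B$ be a surjective holomorphic map with connected fibres from a compact complex manifold onto a compact K\"ahler manifold of positive dimension. Suppose that almost every fibre of $f$ is balanced.
\begin{enumerate}
\item If $\iota_M$ is injective on the subspace spanned by $f^*H^{1,1}(B,\R)$ and the classes of the prime divisors that do not dominate $B$, then $M$ is balanced.
\item If $B$ is projective, then $M$ is balanced if and only if it carries no nonzero $\dd$-closed positive Aeppli-trivial $(1,1)$-current.
\end{enumerate}
\end{theorem}

The method comes from the recent work of Fu--Xia on resolutions of balanced spaces~\cite{FX}. By Michelsohn's criterion, the obstruction to a balanced metric is a positive Aeppli-trivial current $T$. It need not be $\dd$-closed, so the injectivity of $\iota_M$ says nothing about it directly. Fu and Xia use a semipositive form to confine $T$ to an analytic set, where it becomes a divisor. They then need injectivity only on the span of the exceptional divisors, and obtain it from the negativity lemma. We carry this out for a fibration in place of a resolution. The balanced fibres force $T$ to come from the base, away from the singular fibres. This leads to a relation
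\[
[f^*\beta]_A+[D]_A=0,
\]
in which $\beta$ is a closed form on $B$ and $D$ is a vertical divisor. Both terms are closed, so $\iota_M$ can be used. As in~\cite{FX}, the components of $D$ over hypersurfaces of $B$ are controlled by positivity. In~(2), the other components become exceptional after flattening and are controlled by negativity.

A further difficulty arises in relative dimension two, where the fibres may be non-K\"ahler surfaces. We show that fibres with $b_1=1$ are incompatible with the injectivity of $\iota_M$. If $b_1\geq3$ is odd, we show that $M$ dominates a K\"ahler manifold of dimension $n-1$. For Kodaira surfaces this requires a volume bound for a family of elliptic curves which are homologous to zero.

Theorem~\ref{thm:main} applies to the simply connected non-K\"ahler Calabi--Yau manifolds with arbitrarily large $b_2$ constructed by Hashimoto--Sano~\cite{HS} in dimension three and by Sano~\cite{Sano} in higher dimensions. Thus these manifolds are balanced.

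Section~\ref{sec:currents} collects what we need on positive currents and exceptional divisors. In Section~\ref{sec:descent} the obstruction is descended to the base, and in Section~\ref{sec:vertical} its Aeppli class is computed. Theorem~\ref{thm:fibration} follows in Section~\ref{sec:criterion}. Sections~\ref{sec:invariant} and~\ref{sec:elliptic} deal with non-K\"ahler surface fibres having $b_1=1$ and $b_1\geq3$, respectively. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the Calabi--Yau examples are treated in Section~\ref{sec:CY}.

\section{Positive currents and exceptional divisors}\label{sec:currents}

Manifolds are connected, and $\ddc=\ii\partial\dbar$. Bott--Chern and Aeppli cohomology may be computed with forms or with currents, and $H^{1,1}_A$ is dual to $H^{n-1,n-1}_{BC}$; see~\cite{Schweitzer}. On a compact K\"ahler manifold every Aeppli class contains a smooth $\dd$-closed form. For a real divisor $D$, the Poincar\'e--Lelong formula reads
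\begin{equation}\label{eq:PL}
[D]=\theta_D-\ddc\rho_D,
\end{equation}
where $\theta_D$ is a smooth closed form and $\rho_D$ is smooth off the support of $D$.

\begin{definition}
A \emph{fibration} is a surjective holomorphic map $f:M\to B$ with connected fibres between compact complex manifolds of dimensions $n\geq m\geq1$. We let $\Sigma\subset B$ be its set of critical values and put
\[
U=B\setminus\Sigma,\qquad A=f^{-1}(\Sigma),\qquad M_U=f^{-1}(U),\qquad F_b=f^{-1}(b).
\]
\end{definition}

\begin{theorem}[Michelsohn~\cite{Michelsohn}; Alessandrini--Bassanelli~\cite{AB}]\label{thm:michelsohn}
A compact complex manifold is balanced exactly when all its positive Aeppli-trivial $(1,1)$-currents vanish. This property is a bimeromorphic invariant.
\end{theorem}

\begin{theorem}\label{thm:DS}
The following statements hold for positive $\ddc$-closed $(1,1)$-currents.
\begin{enumerate}
\item \textup{(\cite{DEE}, \cite[Theorem~1.3]{DS2})} If such a current is defined off a proper analytic subset and has locally finite mass near it, then its extension by zero $R$ satisfies $\ddc R\leq0$.
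\item \textup{(\cite[Theorem~1.1]{DS2})} Let $g:O\to B$ be a holomorphic map of complex manifolds whose nonempty fibres have dimension $\dim O-\dim B$. Then $g^*$ extends continuously from smooth forms to such currents. If $R$ has no mass on a Borel set, then $g^*R$ has no mass on its preimage.
\item \textup{(\cite{DS1})} On a compact K\"ahler manifold, such a current can be written as $R^+-R^-$, where $R^\pm$ are limits of smooth positive $\ddc$-closed forms.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:support}
Let $T$ be a positive $\ddc$-closed $(1,1)$-current on a compact complex manifold, and let $A$ be a proper analytic subset. Then $\one_AT$ is the current of an effective real divisor.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:DS}(1) gives $\ddc(\one_AT)\geq0$. By Bassanelli's support theorems~\cite{Bassanelli}, a positive $(1,1)$-current with nonnegative $\ddc$ and support in $A$ has the form $\sum h_j[E_j]$. Here the $E_j$ are the divisorial components of $A$, and $h_j\geq0$ is weakly plurisubharmonic on $E_j$. Each $E_j$ is compact and irreducible, so $h_j$ is constant.
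\end{proof}

\begin{theorem}\label{thm:psef}
On a projective manifold, the Aeppli class of a positive $\ddc$-closed $(1,1)$-current contains a $\dd$-closed positive current.
\end{theorem}

This combines Lamari's duality~\cite[Lemme~3.3]{Lamari} with the equality of the balanced and Gauduchon cones, which Chiose--R\u{a}sdeaconu--\c{S}uvaina~\cite{CRS} deduced from a theorem of Witt Nystr\"om~\cite{WN}.

The next lemma is~\cite[Proposition~5.1]{FX}, with a harmless additional term.

\begin{lemma}[Fu--Xia]\label{lem:FX}
Let $\mu:M\to Z$ be a projective bimeromorphic morphism from a compact complex manifold to a normal space. Let $D$ be a $\mu$-exceptional real divisor, and let $\gamma$ be a smooth closed real $(1,1)$-form with integral zero on each curve contracted by $\mu$. If $\gamma+[D]$ is Aeppli-trivial, then $D=0$.
\end{lemma}
\begin{proof}
We have $\gamma+\theta_D=(\dd S)^{1,1}$ for a smooth form $S$. Stokes' theorem on the normalization of a contracted curve $C$ gives $D\cdot C=0$. An exceptional divisor of degree zero on all contracted curves vanishes by the negativity lemma~\cite[Theorem~4.2]{FX}.
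\end{proof}

We shall resolve meromorphic maps several times. The full $\partial\dbar$-lemma cannot be carried through these steps (see~\cite{LiuRao}), but the hypothesis of Theorem~\ref{thm:main} can.

\begin{lemma}\label{lem:blowup}
Let $\pi:M\to X$ be a composition of blowups of compact complex manifolds along smooth centres. If $\iota_X$ is injective, then so is $\iota_M$.
\end{lemma}
\begin{proof}
By the blowup formula~\cite{Stelzig}, a class in $H^{1,1}_{BC}(M,\R)$ is represented by $\pi^*\gamma+[D]$ with $D$ exceptional. Suppose that it is Aeppli-trivial. Then $D=0$ by Lemma~\ref{lem:FX}. Applying $\pi_*$ shows that $\gamma$ is Aeppli-trivial, and hence $\ddc$-exact.
\end{proof}

\section{Descent along balanced fibres}\label{sec:descent}

In order to restrict the obstruction to the fibres, we first choose an integrable potential.

\begin{lemma}\label{lem:L1}
A positive Aeppli-trivial current $T$ on a compact complex manifold equals $(\dd S)^{1,1}$ for a real $1$-form $S$ with $L^1$ coefficients.
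\end{lemma}
\begin{proof}
Put $\mathsf DS=(\dd S)^{1,1}$, so that $\mathsf D\dd=0$ on functions. For real covectors $\xi\neq0$ and $s$, the equation $(\xi\wedge s)^{1,1}=0$ implies $s\in\R\xi$. Hence, for any Hermitian metric, the operator $\mathsf D^*\mathsf D+\dd\dd^*$ on $1$-forms is elliptic. Its Green operator $G$ commutes with both summands, and its kernel is killed by $\mathsf D$. If $T=\mathsf DS_0$, the Hodge decomposition of $S_0$ therefore gives
\[
T=\mathsf D(G\mathsf D^*T).
\]
The pseudodifferential operator $G\mathsf D^*$ has order $-1$, so it sends measures to integrable forms.
\end{proof}

Over $U$, the following argument follows the one used for submersions by Harvey--Lawson~\cite{HL}, Michelsohn~\cite{Michelsohn} and Alessandrini~\cite{Alessandrini}.

\begin{proposition}\label{prop:descent}
Let $f:M\to B$ be a fibration over a K\"ahler manifold, with almost every fibre balanced. Let $T$ be a positive Aeppli-trivial current on $M$. Then there is a positive $\ddc$-closed $(1,1)$-current $R$ on $B$, without mass on $\Sigma$, such that $T=f^*R$ on $M_U$.
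\end{proposition}
\begin{proof}
Let $\omega$ be a K\"ahler form on $B$ and put $k=n-m$. We first construct $R$ on $U$. There is nothing to do if $k=0$, so let $k\geq1$.

Take $S$ from Lemma~\ref{lem:L1}. Its restriction $S_b$ to $F_b$ is integrable for almost every $b\in U$. Let $\Psi$ be a smooth strongly positive $(k-1,k-1)$-form on $M$, and let $\chi\geq0$ be a test function on $U$. Since $f^*(\chi\omega^m)$ is closed, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
0\leq\langle T,\Psi\wedge f^*(\chi\omega^m)\rangle
=\int_U\chi(b)\,\bigl\langle(\dd S_b)^{1,1},\Psi|_{F_b}\bigr\rangle\,\omega^m.
\end{equation}
Let $\Psi$ run through a countable $C^1$-dense set. It follows that $(\dd S_b)^{1,1}$ is positive for almost every $b$. By Theorem~\ref{thm:michelsohn} it vanishes for almost every $b$. Now~\eqref{eq:fubini} shows that
\[
T\wedge f^*\omega^m=0\quad\text{on }M_U.
\]

Let $V\subset U$ be a chart with coordinates $z_1,\dots,z_m$. The purely vertical coefficients of $T$ vanish on $f^{-1}(V)$, and positivity then kills the mixed ones. Thus
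\[
T=\ii\sum_{p,q}T_{pq}\,\dd z_p\wedge\dd\bar z_q
\]
with distributions $T_{pq}$ on $f^{-1}(V)$. The equation $\ddc T=0$ implies that the vertical $\partial\dbar$ of each $T_{pq}$ is zero. In particular $\Delta T_{pq}=0$, where $\Delta$ is the fibrewise Chern Laplacian of a Hermitian metric. On every fibre, $\Delta$ is elliptic with kernel the constants. A test volume form with zero fibre integrals is therefore the image of a test form under the transpose of $\Delta$, and is annihilated by $T_{pq}$. This means that $T_{pq}$ is pulled back from $V$. Hence $T=f^*R$ on $M_U$, and $R$ is positive and $\ddc$-closed on $U$.

Let $\eta$ be a Hermitian form on $M$. By Lelong's inequality, the $\eta$-volumes of the fibres have a positive lower bound. Consequently
\[
\int_UR\wedge\omega^{m-1}\leq C\int_{M_U}T\wedge f^*\omega^{m-1}\wedge\eta^k<\infty.
\]
Extend $R$ by zero. If $m\geq2$, then $\ddc R\leq0$ by Theorem~\ref{thm:DS}(1), while $\langle\ddc R,\omega^{m-2}\rangle=0$. So $\ddc R=0$. For $m=1$ this holds for degree reasons.
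\end{proof}

\section{Vertical Aeppli classes}\label{sec:vertical}

We now pull $R$ back to the whole of $M$. Dinh--Sibony do this when $M$ is K\"ahler~\cite[Section~5]{DS2}, in which case masses are computed in cohomology. The following estimate replaces that computation.

\begin{lemma}\label{lem:mass}
Let $f:M\to B$ be a fibration over a K\"ahler manifold. There is a constant $C$ such that every smooth positive $\ddc$-closed $(1,1)$-form $\gamma$ on $B$ satisfies the mass bound
\[
\|f^*\gamma\|\leq C\|\gamma\|.
\]
\end{lemma}
\begin{proof}
We construct a smooth strictly positive $(n-1,n-1)$-form $\Theta$ on $M$ which is closed near $A$. Given $x\in M$, choose coordinates centred at $x$ such that no coordinate axis meets $A$ in a punctured neighbourhood of $x$. For each $j$, consider
\[
\chi(z_j)\,\rho(z_1,\dots,\widehat{z_j},\dots,z_n)\bigwedge_{l\neq j}\ii\,\dd z_l\wedge\dd\bar z_l,
\]
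where $\chi$ and $\rho$ are nonnegative cutoffs equal to $1$ near the origin. Once $\chi$ is fixed with small support, the differential of this form is supported away from $A$ if the support of $\rho$ is small enough. The sum over $j$ is strictly positive at $x$. Adding finitely many such sums gives $\Theta$.

The current $\Theta'=f_*\Theta$ has smooth differential, because $\dd\Theta$ has compact support in $M_U$. Let $G$ be the Green operator of $\Delta_\partial=\Delta_{\dbar}$ on $B$, and put $\Pi=\partial\partial^*G$ and $\overline\Pi=\dbar\dbar^*G$. Both $\Theta'-\Pi\Theta'$ and $\Theta'-\overline\Pi\Theta'$ are smooth. Hence so is
\[
\Theta_1=\Theta'-\Pi\overline\Pi\Theta'.
\]
The K\"ahler identities show that $\Pi\overline\Pi\Theta'$ is $\partial\dbar$-exact. It follows that
\[
\int_Mf^*\gamma\wedge\Theta=\langle\Theta',\gamma\rangle=\int_B\gamma\wedge\Theta_1\leq C\|\gamma\|.\qedhere
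\]
\end{proof}

\begin{proposition}\label{prop:vertical}
In the situation of Proposition~\ref{prop:descent}, there are a smooth closed real $(1,1)$-form $\beta$ on $B$ in the Aeppli class of $R$, and a real divisor $D$ supported on $A$, such that:
\begin{enumerate}
\item $f^*\beta+[D]$ is Aeppli-trivial;
\item $D$ has nonnegative coefficient along each prime divisor $E$ with $\dim f(E)=m-1$;
\item if $R=0$, then $\beta=0$ and $T=[D]$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $R=0$, then $T=\one_AT$, and Lemma~\ref{lem:support} gives everything. Otherwise choose any closed representative $\beta$. By Theorem~\ref{thm:DS}(3), write $R=R^+-R^-$, where $R^\pm$ is the limit of smooth positive $\ddc$-closed forms $R_l^\pm$. By Lemma~\ref{lem:mass}, after passing to a subsequence,
\[
f^*R_l^\pm\longrightarrow P^\pm,
\]
with $P^\pm$ positive and $\ddc$-closed. Aeppli classes are continuous under weak convergence, so $P^+-P^-$ has the Aeppli class of $f^*\beta$.

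On $M_U$ we have $P^+-P^-=f^*R=T$. Applying Lemma~\ref{lem:support} to each of the three positive currents, we obtain
\[
T-P^++P^-=\one_AT-\one_AP^++\one_AP^-=[D]
\]
for a real divisor $D$ supported on $A$. Since $T$ is Aeppli-trivial, (1) follows.

Let $E\subset A$ be a prime divisor with $\dim f(E)=m-1$. On a small neighbourhood $O$ of a general point of $E$, the fibres of $f$ have dimension $n-m$. By Theorem~\ref{thm:DS}(2), the restriction of $P^+-P^-$ to $O$ is $(f|_O)^*R$, and it has no mass on $E$. Thus $[D]=\one_AT$ on $O$, which proves~(2).
\end{proof}

\section{Proof of the fibration criterion}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
(1) Let $T$ be positive and Aeppli-trivial, and take $R$, $\beta$ and $D$ as in Proposition~\ref{prop:vertical}. The injectivity hypothesis gives
\[
f^*\beta+[D]=\ddc u.
\]
The function $u$ is smooth on $M_U$ and pluriharmonic on the fibres. Hence $u=f^*v$ on $M_U$, where
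\[
\ddc v=\beta\quad\text{on }U.
\]

Let $\Sigma_i$ be a divisorial component of $\Sigma$, and choose a prime divisor $E\subset M$ mapping onto it. The coefficient of $E$ in $D$ is nonnegative, so $u$ is bounded above near a general point of $E$. Near such a point $f$ is equidimensional, and therefore open. It follows that $v$ is locally bounded above near $\Sigma$, outside an analytic subset of codimension at least two in $B$. The extension theorems for plurisubharmonic functions now extend $v$ to $B$, with
\[
Q=\ddc v-\beta\geq0.
\]
The positive current $R+Q$ is Aeppli-trivial on the K\"ahler manifold $B$. Hence $R=0$. Then $T=[D]=\ddc u$, so $u$ is plurisubharmonic on $M$ and $T=0$. By Theorem~\ref{thm:michelsohn}, $M$ is balanced.

(2) One implication is Theorem~\ref{thm:michelsohn}. For the other, suppose that $M$ is not balanced. By Hironaka's flattening theorem~\cite{Hironaka} and resolution, there are a projective modification $B'\to B$, a composition of smooth blowups $\pi:M'\to M$, and a fibration $f':M'\to B'$ over $f$ with the following property: each prime divisor whose image in $B'$ has codimension at least two is $\pi$-exceptional. By bimeromorphic invariance, almost every fibre of $f'$ is balanced and $M'$ is not.

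Choose a nonzero positive Aeppli-trivial current $T$ on $M'$ and apply Proposition~\ref{prop:vertical} to $f'$. By Theorem~\ref{thm:psef}, the class of $\beta$ contains a closed positive current $R'$, which vanishes exactly when $R$ does. Put
\[
T'=f'^*R'+[D],
\]
the pullback being defined by local potentials. This current is closed, of order zero and Aeppli-trivial. It is nonzero. Indeed, it equals $T$ if $R=0$, and otherwise it dominates $f'^*R'\neq0$ over the complement of a subset of codimension two in $B'$.

Every component of $D$ with negative coefficient is $\pi$-exceptional. So $\pi_*T'$ is a closed positive Aeppli-trivial current on $M$. If it were zero, $T'$ would be supported on the exceptional set. By the support theorem for closed currents of order zero, $T'$ would then be an exceptional divisor, and Lemma~\ref{lem:FX} would give $T'=0$. Thus $\pi_*T'\neq0$.
\end{proof}

When the fibres of some equidimensional model are irreducible in codimension one, negativity removes the divisors from the criterion. This extends Michelsohn's theorem for maps onto curves~\cite[Section~5]{Michelsohn} to projective bases of any dimension.

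\begin{corollary}
Let $f:M\to B$ be a fibration over a projective manifold, with almost every fibre balanced. Suppose that $f=g\circ\mu$, where $\mu:M\to Z$ is a projective bimeromorphic morphism onto a normal space, $g:Z\to B$ is equidimensional, and the preimage under $g$ of each prime divisor is irreducible. Then $M$ is balanced if and only if no nonzero pseudoeffective class on $B$ has Aeppli-trivial pullback to $M$.
\end{corollary}
\begin{proof}
Necessity follows by pulling back a closed positive current. For sufficiency, apply Proposition~\ref{prop:vertical} to a positive Aeppli-trivial current $T$. Over each divisorial component of $\Sigma$ lies exactly one prime divisor that is not $\mu$-exceptional, and $A$ contains no others of this kind. Hence
\[
D=f^*D_B+D',
\]
with $D_B\geq0$ and $D'$ exceptional. Lemma~\ref{lem:FX}, with $\gamma=f^*(\beta+\theta_{D_B})$, gives $D'=0$. The class of $R+[D_B]$ is pseudoeffective by Theorem~\ref{thm:psef}, and its pullback is Aeppli-trivial. So it vanishes, and $R=0$ and $D_B=0$. Therefore $T=[D]=0$.
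\end{proof}

\section{Invariant classes of degree one}\label{sec:invariant}

The invariant cycle theorem is not available on a non-K\"ahler fibre space. We prove a substitute in degree one, beginning with a topological fact.

\begin{lemma}\label{lem:extension}
Let $g:M\to Y$ be a surjective holomorphic map of compact complex manifolds, and let $V\subset Y$ be a dense Zariski open set. If $c\in H^2(V,\R)$ pulls back to zero on $g^{-1}(V)$, then $c$ extends to $Y$.
\end{lemma}
\begin{proof}
The obstruction lies in $H^3(Y,V;\R)$. Cohomology of degree three with support in an analytic set of codimension at least two vanishes. So it suffices to show that, for each divisorial component $\Gamma$ of $Y\setminus V$, the residue of $c$ vanishes in $H^1(\Gamma^\circ,\R)$ for a smooth dense Zariski open set $\Gamma^\circ\subset\Gamma$.

Choose a prime divisor $E\subset M$ mapping onto $\Gamma$, and a sufficiently small dense Zariski open set $E^\circ\subset E$ over $\Gamma^\circ$. The residue of $g^*c=0$ along $E^\circ$ is a positive multiple of the pullback of the residue of $c$. After shrinking $\Gamma^\circ$, the map $E^\circ\to\Gamma^\circ$ is a topological fibre bundle whose fibre has finitely many components. It is then injective on real cohomology of degree one, and the lemma follows.
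\end{proof}

\begin{proposition}\label{prop:invariant}
Let $f:M\to B$ be a fibration over a K\"ahler manifold, with $\iota_M$ injective. Then each monodromy-invariant class $\vartheta\in H^1(F_b,\R)$, $b\in U$, is represented by the real part of a closed holomorphic $1$-form on $F_b$.
\end{proposition}
\begin{proof}
Transgression gives a smooth real $1$-form $S_0$ on $M_U$ which represents $\vartheta$ on the fibres and satisfies $\dd S_0=f^*c$ for a closed $2$-form $c$ on $U$. By Lemma~\ref{lem:extension}, we may change $S_0$ by a form from $U$ so that $c$ is the restriction of a harmonic form on $B$. In particular, $c^{2,0}$ is holomorphic.

The pair $(f^*c,S_0)$ defines a class in $H^2(M,M_U;\R)$. This group is spanned by the classes of the divisorial components of $A$. In the notation of~\eqref{eq:PL}, there are therefore a real divisor $D$ supported on $A$, a smooth real $1$-form $S_1$ on $M$, and a smooth function $v$ on $M_U$, such that
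\[
f^*c-\theta_D=\dd S_1,\qquad S_0-\dc\rho_D=S_1+\dd v.
\]

Put $\varphi=S_1^{1,0}$. Then $\partial\varphi=f^*c^{2,0}$ is holomorphic, so $\dbar\varphi$ is $\dd$-closed. Its Aeppli class is zero. Applying the injectivity of $\iota_M$ to its real and imaginary parts, we get $\dbar\varphi=\dbar\partial u$ for a smooth complex function $u$. Thus $\psi=\varphi-\partial u$ is holomorphic, and $\dd\psi=f^*c^{2,0}$ vanishes on $F_b$.

On $F_b$ we now have
\[
S_0=2\re\psi+\dd v_1+\dc v_2
\]
with smooth real functions $v_1$ and $v_2$. Since $S_0$ and $\psi$ are closed on $F_b$, the function $v_2$ is pluriharmonic, hence constant. So $2\re\psi$ represents $\vartheta$.
\end{proof}

\begin{corollary}\label{cor:b1}
Under the assumptions of Proposition~\ref{prop:invariant}, the smooth fibres of $f$ are not surfaces with $b_1=1$.
\end{corollary}
\begin{proof}
Let $F$ be a surface with $b_1=1$. It has no nonzero closed holomorphic $1$-form. By Proposition~\ref{prop:invariant}, it suffices to show that monodromy cannot reverse the generator of $H^1(F,\Z)$.

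Represent the generator by a closed form $\vartheta$. For a Gauduchon form $\eta$, the number $\int_F\dc\vartheta\wedge\eta$ depends only on $\eta$ and the class of $\vartheta$. Suppose that it is zero. Then we can choose the representative so that $\dc\vartheta\wedge\eta=0$. The real $(1,1)$-form $\dc\vartheta$ is now primitive and exact, so integrating its square shows that it vanishes. But then $\vartheta^{1,0}$ is closed and holomorphic, which is impossible.

The Gauduchon forms are a convex set, and they can be chosen continuously in a smooth family. Hence the sign of the integral selects a generator which is preserved by monodromy.
\end{proof}

\section{Fibrations by non-K\"ahler elliptic surfaces}\label{sec:elliptic}

We use the classification of surfaces as presented in~\cite{BHPV}. A surface $F$ with odd $b_1\geq3$ either has Kodaira dimension one or is a primary Kodaira surface, possibly blown up. Each alternative is preserved by deformation. In the second case $b_1=3$, $h^{1,0}=1$ and $h^{0,1}=2$. The Albanese map $a:F\to C$ has connected fibres and $C$ is an elliptic curve. The minimal model of $F$ is a principal elliptic bundle over $C$ with nonzero Chern class, and the class of a fibre of $a$ is torsion in $H^2(F,\Z)$.

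We also need Nakayama's extension of Miyaoka's theorem on elliptic surfaces.

\begin{theorem}[Nakayama {\cite[Section~7.4]{Nakayama}}]\label{thm:nakayama}
Let $Y\to B$ be a fibration by curves of genus one over a compact K\"ahler manifold of dimension $m$, smooth outside a normal crossing divisor. If $H^{2m}(B,\C)\to H^{2m}(Y,\C)$ is injective, that is, if a general fibre is not homologous to zero, then $Y$ is bimeromorphic to a compact K\"ahler manifold.
\end{theorem}

In the next three lemmas, $f:M\to B$ is a fibration whose smooth fibres are primary Kodaira surfaces, possibly blown up. Since $h^{1,0}(F_b)$ is constant, the Albanese maps $F_b\to C_b$ form a holomorphic map
\[
a:M_U\longrightarrow Y_U
\]
onto a smooth family $Y_U\to U$ of curves of genus one. We write $E_y$ for the fibre of $a$ over $y$, regarded as a cycle. Our aim is to compactify $Y_U$.

\begin{lemma}\label{lem:volume}
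The volumes of the curves $E_y$, $y\in Y_U$, with respect to a Hermitian metric on $M$ are bounded.
\end{lemma}
\begin{proof}
Let $H$ be the local system $H^1(F_b,\Z)$ on $U$, and let $W\subset H$ be $a^*H^1(C_b,\Z)$. The stalk of $H/W$ is $\Z$; let $\vartheta$ lift a generator. Since $H^1(F_b,\R)$ injects into $H^1(F_b,\OO)$, we have
\[
H^1(F_b,\OO)=\C\,\vartheta^{0,1}\oplus a^*H^1(C_b,\OO).
\]
Fix $k\geq2$ annihilating the torsion of $H^2(F_b,\Z)$. For $y\in C_b$, the exponential sequence gives
\begin{equation}\label{eq:z}
\OO_{F_b}(kE_y)\equiv\exp(z\vartheta^{0,1})\pmod{a^*\Pic^0(C_b)},
\end{equation}
with $z=z(b)\in\C/\Z$. This number is not real, because a unitary flat line bundle has no nonzero section with zeros. Choose the sign of $\vartheta$ so that $\im z>0$. This choice is invariant under monodromy, so $H/W$ is a trivial local system. Moreover $e^{2\pi\ii z}$ is a bounded holomorphic function on $U$. It extends to $B$, and so $z$ is constant.

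We now extend the line bundles~\eqref{eq:z} across the singular fibres, after a base change. Take a finite \'etale cover of $M_U$ on which $W/3W$ is trivial, and extend it to a generically finite map $B'\to M$ from a compact manifold. We may assume that the preimage $U'\subset B'$ of $U$ has simple normal crossing complement. The local monodromies of $W$ along this complement are quasi-unipotent and trivial modulo $3$. They are therefore unipotent, and so are those of $H$. Let
\[
f':M'\longrightarrow B'
\]
be a resolution of the main component of $M\times_BB'$ which is unchanged over $U'$ and has simple normal crossing boundary. The map $B'\to M$ gives a section of $f'$ over $U'$.

Let $P\subset B'$ be a coordinate polydisc adapted to the boundary, and put $P^*=P\cap U'$. Because of the section, the identity of $H_\C$, which is a section of $R^1f'_*(f'^*H_\C^\vee)$, lifts to a class in $H^1(f'^{-1}(P^*),f'^*H_\C^\vee)$. This class is an extension of local systems
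\[
0\longrightarrow f'^*H_\C^\vee\longrightarrow\mathbb E\longrightarrow\C\longrightarrow0,
\]
all with unipotent local monodromy. On such systems Deligne's canonical extension~\cite{Deligne} is exact and commutes with duals and pullbacks. Let $\mathcal H$ be the canonical extension of $H_\C$ to $P$. We obtain a class in $H^1(f'^{-1}(P),f'^*\mathcal H^\vee)$, and hence a map
\[
H^0(P,\mathcal H)\longrightarrow H^1(f'^{-1}(P),\OO)
\]
which induces the natural map $H^1(F,\C)\to H^1(F,\OO)$ on each fibre $F$ over $P^*$.

Let $N_j$ be the logarithm of the monodromy of $H$ around the boundary component $t_j=0$ of $P$. It takes values in $W_\C$. Thus
\[
\exp\Bigl(-\sum_j\frac{\log t_j}{2\pi\ii}N_j\Bigr)\vartheta
\]
is a section of $\mathcal H$ on $P$, congruent to $\vartheta$ modulo $W_\C$. Let $\xi$ be its image in $H^1(f'^{-1}(P),\OO)$. Choose a lift of the constant $z$ to $\C$ and put $L=\exp(z\xi)$. By~\eqref{eq:z}, the restriction of the line bundle $L$ to each fibre over $P^*$ is pulled back from a bundle of degree $k$ on the Albanese curve.

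The coherent sheaf $f'_*L$ on the Stein manifold $P$ has rank $k\geq2$. The ratio of two generically independent sections is a meromorphic function $h$ on $f'^{-1}(P)$. On a general fibre it is nonconstant and factors through $a$. So the general curve $E_y$ over $P^*$ is a component of a general fibre of
\[
(f',h):f'^{-1}(P)\dashrightarrow P\times\mathbb P^1.
\]
After resolution this map is proper and surjective, with general fibres of dimension one. By flattening~\cite{Hironaka}, its general fibres have bounded volume over any smaller polydisc.

Finitely many smaller polydiscs cover $B'$. Projecting to $M$, we get a uniform bound for the volume of $E_y$ on a dense set of $y$. By continuity it holds on all of $Y_U$.
\end{proof}

\begin{lemma}\label{lem:compactify}
The family $Y_U\to U$ extends to a fibration $Y\to B$, and $a$ extends to a meromorphic map $M\dashrightarrow Y$.
\end{lemma}
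\begin{proof}
Let $\mathscr C$ be an irreducible component of the Barlet space of $M$ containing the cycles $E_y$. The cycles disjoint from $A$ form a dense Zariski open set $\mathscr C_U$. The map $Y_U\to\mathscr C_U$ is holomorphic, injective and proper.

If $E_y$ is a smooth fibre, every nearby cycle lies over a small ball in $Y_U$. It is therefore a sum of fibres of $a$, and comparing volumes shows that it is a single fibre. So the image of $Y_U$ has interior points in the irreducible space $\mathscr C_U$. Being closed and analytic, it equals $\mathscr C_U$, and $Y_U$ is the normalization of $\mathscr C_U$.

By Lemma~\ref{lem:volume}, the volume is bounded on $\mathscr C$. Hence $\mathscr C$ is compact by Bishop's theorem; see~\cite{Lieberman}. The universal cycle is the graph of a meromorphic extension of $a$, and its image in $\mathscr C\times B$ is the graph of a meromorphic map to $B$. Take for $Y$ a resolution of the normalization of $\mathscr C$, unchanged over $U$, on which the latter map is holomorphic.
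\end{proof}

\begin{lemma}\label{lem:homology}
The general fibre $C_b$ of $Y\to B$ is nonzero in $H_2(Y,\R)$.
\end{lemma}
\begin{proof}
Blow up $M$ outside $M_U$ so that $a:M\to Y$ is holomorphic. If its set of critical values dominates $B$, that set contains a divisor of positive degree on $C_b$, and we are done. Otherwise we may shrink $U$ so that $a$ is smooth over $Y_U$.

Each $F_b\to C_b$ is then a principal elliptic bundle, so $H_1(E_y,\Z)$ defines a local system on $U$. The Chern class of the bundle is a nonzero invariant vector of this system. Let $\tau$ be the period of $E_y$ in an oriented basis whose first element is a primitive invariant vector. Monodromy changes $\tau$ by an integer. Thus $e^{2\pi\ii\tau}$ is a bounded holomorphic function on $U$, and is constant. It follows that the local system is trivial.

Consider the transgression
\[
H^1(E_y,\R)\longrightarrow H^2(Y_U,\R).
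\]
Its values are killed by $a^*$. Its restriction to $C_b$ is the Chern class of $F_b$, so some value $c$ has nonzero degree on $C_b$. By Lemma~\ref{lem:extension}, $c$ extends to $Y$.
\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $f:M\to B$ be a fibration over a K\"ahler manifold whose smooth fibres are surfaces with odd $b_1\geq3$. Then $M$ admits a dominant meromorphic map to a compact K\"ahler manifold of dimension $n-1$.
\end{proposition}
\begin{proof}
Suppose that the fibres have Kodaira dimension one. For suitable $\ell$, the image of the meromorphic map $M\dashrightarrow\mathbb P(f_*K_M^{\ell})$ has dimension $n-1$. It is projective over $B$, so it has a K\"ahler resolution.

Otherwise take $Y\to B$ from Lemma~\ref{lem:compactify}. After blowing up $B$ and $Y$, it is smooth outside a normal crossing divisor. Lemma~\ref{lem:homology} and Theorem~\ref{thm:nakayama} show that $Y$ is bimeromorphic to a K\"ahler manifold.
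\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Among the compact K\"ahler manifolds dominated meromorphically by $X$, choose one of maximal dimension $m$. Then $m\geq n-2\geq1$. Resolve the map and take its Stein factorization. The new base is finite over a K\"ahler manifold, so it has a K\"ahler resolution $B$. Resolving once more, we obtain a composition of smooth blowups $M\to X$ and a fibration
\[
f:M\longrightarrow B,\qquad\dim B=m.
\]
The map $\iota_M$ is injective by Lemma~\ref{lem:blowup}.

If $m\geq n-1$, the smooth fibres are points or curves. If $m=n-2$, they are surfaces, all with the same first Betti number. This number is not $1$, by Corollary~\ref{cor:b1}. It is not an odd number greater than $1$, by Proposition~\ref{prop:elliptic} and the maximality of $m$. So it is even, and the smooth fibres are K\"ahler~\cite{Buchdahl,Lamari}.

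In every case the smooth fibres are balanced. Theorem~\ref{thm:fibration}(1) shows that $M$ is balanced, and then so is $X$ by Theorem~\ref{thm:michelsohn}.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $X$ be a compact complex manifold of dimension $n\geq3$ with $\iota_X$ injective. If $a(X)\geq n-2$, or if $n=3$ and $b_1(X)>0$, then $X$ is balanced.
\end{corollary}
\begin{proof}
In the first case apply Theorem~\ref{thm:main} to the algebraic reduction.

For the second, let $\vartheta$ be a closed real $1$-form. Then $\dc\vartheta$ is a $\dd$-exact $(1,1)$-form, so it is $\ddc$-exact. Hence $\vartheta$ is cohomologous to the real part of a closed holomorphic $1$-form, which is unique. Integration of these forms gives a nonconstant holomorphic map from $X$ to a complex torus of dimension $b_1(X)/2$. Apply Theorem~\ref{thm:main} to a K\"ahler resolution of its image.
\end{proof}

\begin{remark}
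The assumption on $\iota_X$ cannot be dropped. The Hopf manifold $(\C^n\setminus\{0\})/\langle2\rangle$ is fibred by elliptic curves over $\mathbb P^{n-1}$. It is not balanced, because the pullback of the Fubini--Study form is exact.
\end{remark}

\section{Non-K\"ahler Calabi--Yau manifolds}\label{sec:CY}

Following~\cite{HS}, call a compact complex manifold $X$ of dimension $n$ \emph{Calabi--Yau} if $K_X$ is trivial and
\[
H^i(X,\OO_X)=H^0(X,\Omega_X^i)=0\qquad(0<i<n).
\]
No K\"ahler metric is assumed.

\begin{proposition}\label{prop:CY}
Every Calabi--Yau manifold $X$ of dimension $n\geq3$ with $a(X)\geq n-2$ is balanced.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:alg}, it suffices to check that $\iota_X$ is injective. Let $\gamma=\dbar\varphi+\partial\bar\varphi$ be $\dd$-closed, with $\varphi$ a smooth $(1,0)$-form. Then $\dbar\partial\varphi=-\partial\gamma=0$. Thus $\partial\varphi$ is a holomorphic $2$-form, and it vanishes. Since $H^1(X,\OO_X)=0$, we can write $\bar\varphi=\dbar u$. Therefore
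\[
\gamma=\partial\dbar(u-\bar u).\qedhere
\]
\end{proof}

By smoothing normal crossing varieties, Hashimoto--Sano~\cite{HS} constructed simply connected non-K\"ahler Calabi--Yau threefolds of algebraic dimension one with arbitrarily large $b_2$. Sano~\cite{Sano} constructed such manifolds in every dimension $n\geq4$, with algebraic dimension $n-2$. Proposition~\ref{prop:CY} applies to both series.

\begin{corollary}
The Calabi--Yau manifolds of Hashimoto--Sano and Sano are balanced. In particular, in each dimension $n\geq3$ there are simply connected balanced Calabi--Yau manifolds with arbitrarily large second Betti number.
\end{corollary}

\begin{remark}
Lee~\cite{Lee} proved the $\partial\dbar$-lemma for the Hashimoto--Sano threefolds, so Popovici's conjecture predicted that they are balanced. The construction of~\cite{FLY} does not apply to them, since it starts from a degeneration with ordinary double points. The proof above makes no use of the degeneration.
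\end{remark}

\end{document}
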